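\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\sz}{\text{\upshape\ss}}
\newcommand{\szo}{\sz_o}
\newcommand{\salmost}{\mathfrak s_{\mathrm{almost}}}
\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\nonM}{\mathbf{non}(\mathcal M)}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\ha}{{}^\frown}
\newcommand{\eps}{\varepsilon}

\title[The subseries number in the Laver model]{The Subseries Number in the Laver Model: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conditionally convergent series can be made to oscillate by discarding some of its terms. Brendle, Brian, and Hamkins proved that in the Laver model a single family of $\aleph_1$ index sets does this for all such series, although the bounding number there is $\aleph_2$. We give a short proof of their theorem, including its stronger form for the almost splitting number. The proof rests on one subadditive functional on $\ell^1$ and on the compactness of the unit ball under coordinatewise convergence.
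\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\sum_n a_n$ converges, but not absolutely. By keeping long runs of positive terms and long runs of negative terms in turn, one obtains a set $A$ for which $\sum_{n\in A}a_n$ oscillates. This set is tailored to the series. If the sets must be named before the series is known, how many have to be named?

The question leads to the \emph{subseries numbers} $\sz$ and $\szo$, which Brendle, Brian, and Hamkins \cite{BBH} introduced as companions to the rearrangement number $\rr$ of \cite{rearrangement}. The central forcing result of \cite{BBH} is that both are $\aleph_1$ in the Laver model, so that $\szo<\mathfrak b\leq\rr$ is consistent. Further variants have since been studied by van der Vlugt \cite{Vlugt}. Rodrigues \cite{Rodrigues} recently proved that $\rr=\nonM$ and deduced that $\max\{\mathfrak b,\sz\}=\nonM$. Thus $\sz$ can differ from $\nonM$ only by falling below $\mathfrak b$, as it does in the Laver model.

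The only proof of the Laver model theorem known to us is the original one, in \cite[Section~9]{BBH}. It cuts a name for a weighted finite set into pieces along a Laver tree, follows the pieces and their masses through a recursion with nine clauses, and reassembles them by a series of error estimates. A separate computation relates weighted sets to series, and the iteration is handled by a preservation theorem of Eisworth \cite{Eisworth}.

Our proof keeps the outline of that argument. Like the original, it preserves a splitting property over countable models by ranking the nodes of a tree and taking limits over successors. The new point is that nothing has to be cut up. We measure how far a set $A$ is from selecting the positive coordinates of a vector $x\in\ell^1$ by a single number $d_A(x)$, which is subadditive in $x$. Each node of the tree then carries just one vector, and the estimates reduce to the inequality
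\[
d_A(y)\leq d_A(z)+d_A(y-z).
\]
The passage to series becomes a matter of normalizing initial segments. We also prove the iteration step directly, so that the upper bound uses only the basic facts about proper forcing listed in the next section.

\section{Definitions, basic facts, and a summary of results}\label{sec:defs}

The following two definitions come from \cite{BBH}.

\begin{df}
$\sz$ is the least size of a family $\mathcal A\subseteq\mathcal P(\omega)$ such that each conditionally convergent real series $\sum_n a_n$ has a divergent subseries $\sum_{n\in A}a_n$ with $A\in\mathcal A$. We get $\szo$ by demanding that the subseries diverge by oscillation, that is, that its partial sums have no limit in $[-\infty,\infty]$.
\end{df}

\begin{df}
An \emph{$(r,s)$-sequence}, for reals $r,s\geq0$, consists of finite sets $I_0<I_1<\cdots$ of natural numbers, subsets $B_k\subseteq I_k$, and weights $a_n\in[0,1]$ such that $\sum_{n\in B_k}a_n\to r$ and $\sum_{n\in I_k\setminus B_k}a_n\to s$. An infinite set $A$ \emph{almost splits} it if, as $k$ runs through some infinite set,
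\[
\sum_{n\in A\cap B_k}a_n\to r\qquad\text{and}\qquad\sum_{n\in A\cap(I_k\setminus B_k)}a_n\to0.
\]
$\salmost$ is the least size of a family $\mathcal A$ such that any countably many such sequences, with any values of $r$ and $s$, are almost split by a single member of $\mathcal A$.
\end{df}

A \emph{Laver tree} is a tree $T\subseteq\omega^{<\omega}$ with a \emph{stem} that is comparable with all its elements, such that each element extending the stem has infinitely many immediate successors in $T$. By a \emph{node} we always mean an element extending the stem, possibly the stem itself. Laver forcing $\LL$ consists of these trees under inclusion. The \emph{Laver model} is the extension of a model of GCH by the countable support iteration of $\LL$ of length $\omega_2$. In it $\aleph_1$ is preserved and $\mathfrak b=\mathfrak c=\aleph_2$; see \cite{Blass}.

\begin{thm}[Brendle, Brian, and Hamkins]\label{thm:main}
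In the Laver model,
\[
\sz=\szo=\salmost=\aleph_1.
\]
\end{thm}

Since $\mathfrak b\leq\rr\leq\mathfrak c$ by \cite{rearrangement}, it follows that $\sz=\szo<\mathfrak b=\rr$ there. The lower bounds are easy, and we dispose of them now by the device of inserting zeros used in \cite{rearrangement,BBH}.

\begin{la}\label{la:lower}
$\aleph_1\leq\sz\leq\szo$ and $\aleph_1\leq\salmost$.
\end{la}

\begin{proof}
Clearly $\sz\leq\szo$. Given a countable family $\mathcal A$, choose an infinite set $\{b_0<b_1<\cdots\}$ that is almost contained in, or almost disjoint from, each member of $\mathcal A$. The series with $(-1)^k/(k+1)$ in position $b_k$ and zeros elsewhere is conditionally convergent, and it converges on each member of $\mathcal A$. Next take $I_k=\{b_k\}$ and all weights equal to $1$. No member of $\mathcal A$ almost splits both the sequence with $B_k=I_k$ and the sequence with $B_k=\emptyset$.
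\end{proof}

Below, a \emph{model} is a countable $N\prec H(\theta)$, where $\theta$ is a sufficiently large regular cardinal. For a forcing $\PP\in N$, a condition is \emph{$(N,\PP)$-generic} if it forces that $\dot G$ meets $D\cap N$ for each dense open $D\subseteq\PP$ in $N$. We use three standard facts (see \cite{Abraham} or \cite[Chapter~III]{Shelah}).
\begin{itemize}
\item If $G$ is $\PP$-generic over $V$, then $N[G]$ is a model in $V[G]$.
\item If $G$ contains an $(N,\PP)$-generic condition, then $N[G]\cap V=N$.
\item Let $\PP*\dot{\mathbb Q}\in N$. If $q$ is $(N,\PP)$-generic and forces that $\dot s$ is $(N[\dot G],\dot{\mathbb Q})$-generic, then $(q,\dot s)$ is $(N,\PP*\dot{\mathbb Q})$-generic. Also $N[G*H]=N[G][H]$.
\end{itemize}

The upper bounds are proved in three steps. Section~\ref{sec:signs} defines what it means for a set to be \emph{good} for a model, and explains how good sets make series oscillate. Section~\ref{sec:one} shows that a good set can be kept good when one Laver real is added. Section~\ref{sec:iteration} extends this to iterations.

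\section{Wrong signs: null sequences and good sets}\label{sec:signs}

In this section we translate both of our problems into one problem about $\ell^1$. We write $\|x\|$ for the $\ell^1$ norm, and $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$ for real $t$.

\begin{df}
For $A\subseteq\omega$ and $x\in\ell^1$, let
\[
d_A(x)=\sum_{n\notin A}x(n)^++\sum_{n\in A}x(n)^-.
\]
A \emph{null sequence} is a norm-bounded sequence $(y_k)$ in $\ell^1$ that tends to $0$ in each coordinate. The set $A$ \emph{fits} $(y_k)$ if $\liminf_kd_A(y_k)=0$.
\end{df}

So $d_A(x)$ is the mass of the coordinates at which $A$ guesses the sign of $x$ wrongly. The function $d_A$ is positively homogeneous and subadditive, because $t^+$ and $t^-$ are. Moreover $0\leq d_A(x)\leq\|x\|$, and
\begin{equation}\label{eq:sum}
\sum_{n\in A}x(n)=\sum_nx(n)^+-d_A(x).
\end{equation}

\begin{la}\label{la:reduction}
Suppose that for every countable set of null sequences, some member of $\mathcal A\subseteq\mathcal P(\omega)$ fits them all. Then $\szo\leq|\mathcal A|$ and $\salmost\leq|\mathcal A|$.
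\end{la}

\begin{proof}
Let $\sum_na_n$ be conditionally convergent. Put $M_k=1+\sum_{n<k}|a_n|$ and
\[
y_k=\frac1{M_k}(a_0,\dots,a_{k-1},0,0,\dots).
\]
As $M_k\to\infty$, this is a null sequence, with $\|y_k\|\to1$ and $\sum_ny_k(n)\to0$. Hence $\sum_ny_k(n)^+$ and $\sum_ny_k(n)^-$ both tend to $1/2$. If $A\in\mathcal A$ fits both $(y_k)$ and $(-y_k)$, then by \eqref{eq:sum} the partial sum $\sum_{n\in A,\,n<k}a_n$ is infinitely often above $M_k/3$ and infinitely often below $-M_k/3$. So the subseries oscillates.

Given an $(r,s)$-sequence, let $y_k(n)$ be $a_n$ on $B_k$, $-a_n$ on $I_k\setminus B_k$, and $0$ elsewhere. This is a null sequence, and
\[
d_A(y_k)=\sum_{n\in B_k\setminus A}a_n+\sum_{n\in A\cap(I_k\setminus B_k)}a_n.
\]
Thus an infinite set that fits $(y_k)$ almost splits the given sequence. We may apply this to countably many sequences at once, and we ensure that $A$ is infinite by having it fit the sequence of unit vectors too.
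\end{proof}

In forcing arguments it helps to have sequences whose terms can be decided. Let $Q$ be the countable set of finitely supported rational vectors of norm at most $1$.

\begin{df}
A set $A$ is \emph{good} for a model $N$ if it fits every null sequence in $N$. A \emph{test} is a sequence $(x_k)$ in $Q$ such that $x_k(n)=0$ whenever $n<k$.
\end{df}

Parts (1) and (2) of the next lemma are the classical gliding hump and category arguments behind Schur's theorem on weak convergence in $\ell^1$.

\begin{la}\label{la:good}
Let $N$ be a model.
\begin{enumerate}
\item $A$ is good for $N$ if and only if $\inf_kd_A(x_k)=0$ for every test $(x_k)\in N$.
\item The sets that are good for $N$ form a comeager subset of $\mathcal P(\omega)$.
\item Let $A$ be good for $N$, and let $(y_k)\in N$ be a sequence in the unit ball of $\ell^1$ converging coordinatewise to $z$. If $d_A(z)<\eps$, then $d_A(y_k)<\eps$ for infinitely many $k$.
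\end{enumerate}
\end{la}

\begin{proof}
(1) Tests are null sequences, which gives one direction. For the other, let $(y_k)\in N$ be a null sequence, scaled to lie in the unit ball, and fix $m\in\omega$ and a rational $\eps>0$. Working in $N$, choose for each $j$ some $k_j\geq m$ with $\sum_{n<j}|y_{k_j}(n)|<\eps$. By truncating and rounding, find $x_j\in Q$ that vanishes below $j$ and has $\|y_{k_j}-x_j\|<\eps$. Then $(x_j)$ is a test in $N$, so $d_A(x_j)<\eps$ for some $j$. It follows that $d_A(y_{k_j})<2\eps$.

(2) For a test $(x_k)$, the set $\{A:\exists k\ d_A(x_k)=0\}$ is open, because each $x_k$ has finite support. It is dense, because $x_k$ vanishes below $k$. There are only countably many tests in $N$, so (1) applies.

(3) The sequence $(y_k-z)$ is a null sequence in $N$, and $d_A(y_k)\leq d_A(z)+d_A(y_k-z)$.
\end{proof}

By part (1), keeping a set good in a forcing extension amounts to meeting countably many sets of conditions.

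\begin{df}
Let $A$ be good for $N$, and let $\PP\in N$ be a forcing. A condition is \emph{$(N,\PP,A)$-generic} if it is $(N,\PP)$-generic and forces that $A$ is good for $N[\dot G]$. A \emph{requirement} for $\PP$ is a set of the form
\[
E=\{p\in D\cap N:\ \exists k\ \exists x\in Q\ (p\Vdash\dot x_k=\check x\text{ and }d_A(x)<\eps)\},
\]
where $D\in N$ is dense open in $\PP$, $\dot x\in N$ is a name forced to be a test, and $\eps>0$ is rational.
\end{df}

There are countably many requirements, and \emph{a condition forcing that $\dot G$ meets all of them is $(N,\PP,A)$-generic}. Indeed, such a condition is plainly $(N,\PP)$-generic. Each test in $N[G]$ has a name in $N$ that is forced to be a test, so Lemma~\ref{la:good}(1), applied in $V[G]$, shows that $A$ is good for $N[G]$.

\section{Limits along a tree: one Laver real}\label{sec:one}

In this section we find $(N,\LL,A)$-generic conditions, where $N$ is a fixed model and $A$ is good for $N$. The idea is to label each node with the value of a name when that value can be decided there, and otherwise with a limit of the labels of its successors. Lemma~\ref{la:good}(3) then lets us pass from a node whose label has small $d_A$ to infinitely many successors with the same property. Ranks of the kind we use go back to Baumgartner and Dordal \cite{BD}, and an earlier theorem in the same spirit is Dow's preservation of $\omega$-splitting families \cite{Dow}.

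For a node $\sigma$ of $T$, let $T_\sigma$ be the tree of elements of $T$ comparable with $\sigma$. Write $S\leq_0T$ if $S\subseteq T$ are Laver trees with the same stem. A \emph{front} of $S$ is a set $F$ of nodes such that each infinite branch of $S$ passes through exactly one of them. In that case $\{S_\tau:\tau\in F\}$ is predense below $S$.

\begin{df}
A set $E\subseteq\LL$ \emph{reaches} $T$ if there are $S\leq_0T$ and a front $F$ of $S$ such that $S_\tau\in E$ for all $\tau\in F$.
\end{df}

\begin{mainlem}\label{la:main}
Every requirement for $\LL$ reaches every $T\in\LL\cap N$.
\end{mainlem}

\begin{proof}
Let the requirement $E$ be given by $D$, $\dot x$, and $\eps$. Fix $k$ for the moment. Give a node $\sigma$ of $T$ rank $0$ if some $R\leq_0T_\sigma$ lies in $D$ and decides $\dot x_k$. For an ordinal $\alpha>0$, give $\sigma$ rank $\alpha$ if it has no smaller rank and infinitely many of its immediate successors have rank less than $\alpha$.

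Every node has a rank. For an unranked node has only finitely many ranked immediate successors, so if $\sigma$ were unranked there would be $U\leq_0T_\sigma$ with no ranked nodes. But some $R\leq U$ lies in $D$ and decides $\dot x_k$, and the stem of $R$ has rank $0$.

The vectors of norm at most $1$ that vanish below $k$ form a set that is sequentially compact under coordinatewise convergence. By recursion on rank, we attach to each node $\sigma$ a vector $z^k_\sigma$ in this set.
\begin{itemize}
\item If $\sigma$ has rank $0$, choose a tree $R^k_\sigma$ witnessing this, and let $z^k_\sigma$ be the value it gives to $\dot x_k$.
\item Otherwise choose an infinite set $W^k_\sigma$ of immediate successors of $\sigma$ of smaller rank such that $(z^k_\tau)_{\tau\in W^k_\sigma}$ converges coordinatewise, and let $z^k_\sigma$ be the limit.
\end{itemize}
This construction does not involve $A$, so we may carry it out in $N$, for all $k$ at once.

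\medskip
\noindent\emph{Claim:} If $d_A(z^k_\sigma)<\eps$, then $E$ reaches $T_\sigma$.

\medskip
\noindent\emph{Proof of claim.}
We use induction on the rank of $\sigma$. If the rank is $0$, then $R^k_\sigma\in E$, and we take this tree with the front $\{\sigma\}$. Otherwise Lemma~\ref{la:good}(3) gives infinitely many $\tau\in W^k_\sigma$ with $d_A(z^k_\tau)<\eps$. By induction $E$ reaches each of these $T_\tau$. The union of the witnessing trees, with the union of their fronts, shows that $E$ reaches $T_\sigma$.\hfill$\square$

\medskip
Now let $\sigma$ be the stem of $T$, and let $k$ vary. Since $z^k_\sigma$ vanishes below $k$, the sequence $(z^k_\sigma)_{k\in\omega}$ is a null sequence in $N$. Hence $d_A(z^k_\sigma)<\eps$ for some $k$, and the claim applies.
\end{proof}

\begin{la}\label{la:one}
Every $T\in\LL\cap N$ has an $(N,\LL,A)$-generic extension.
\end{la}

\begin{proof}
List the requirements as $E_0,E_1,\dots$. We build trees $T=S^0\geq_0S^1\geq_0\cdots$ and fronts $F_i$ of $S^i$ such that $S^i_\tau\in N$ for all $\tau\in F_i$. The front $F_0$ consists of the stem. Given $S^i$ and $F_i$, consider each immediate successor $\rho\in S^i$ of a member of $F_i$. Then $S^i_\rho\in N$, so $E_i$ reaches $S^i_\rho$. Let $S^{i+1}$ be the union of the witnessing trees, and $F_{i+1}$ the union of their fronts. Thus $S^{i+1}_\tau\in E_i\subseteq N$ for all $\tau\in F_{i+1}$.

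Let $S=\bigcap_iS^i$. Each member of $F_i$ is extended by a member of $F_{i+1}$, so $F_i\subseteq S$. All members of $F_i$ have length at least $i$. So if $\sigma\in S$ extends the stem of $T$ and $i>|\sigma|$, then each immediate successor of $\sigma$ in $S^i$ is an initial segment of a member of $F_i$, and lies in $S$. Hence $S$ is a Laver tree, and each $F_i$ is a front of $S$. As $S_\tau\subseteq S^{i+1}_\tau\in E_i$ for all $\tau\in F_{i+1}$, the tree $S$ forces that $\dot G$ meets every $E_i$.
\end{proof}

\section{The Laver model: $\sz=\szo=\salmost=\aleph_1$}\label{sec:iteration}

In this section $(\PP_\alpha:\alpha\leq\lambda)$ is a countable support iteration of Laver forcing, of any length. The next proof is Shelah's proof that properness is preserved, in the form presented in \cite{Abraham}, with requirements in place of dense sets. This way of extending it is familiar from the general preservation theorems \cite{Eisworth,Goldstern,Shelah}.

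\begin{la}\label{la:iteration}
Let $N$ be a model containing the iteration, let $A$ be good for $N$, and let $\alpha\leq\beta\leq\lambda$ be in $N$. Suppose that $q$ is $(N,\PP_\alpha,A)$-generic, and that $\dot p$ is a $\PP_\alpha$-name with
\[
q\Vdash\dot p\in\PP_\beta\cap N\text{ and }\dot p\re\alpha\in\dot G_\alpha.
\]
Then there is an $(N,\PP_\beta,A)$-generic $q'$ such that $q'\re\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.
\end{la}

\begin{proof}
We use induction on $\beta$, and may assume $\alpha<\beta$.

If $\beta=\gamma+1$, the induction hypothesis applied to $\dot p\re\gamma$ reduces us to the case $\alpha=\gamma$. In any extension $V[G_\gamma]$ with $q\in G_\gamma$, the set $A$ is good for $N[G_\gamma]$, and this model contains the Laver tree named by $p(\gamma)$. By Lemma~\ref{la:one}, that tree has an $(N[G_\gamma],\LL,A)$-generic extension. Let $\dot S$ name one, and put $q'=q\ha\dot S$.

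If $\beta$ is a limit, choose ordinals $\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$ and cofinal in it. List the requirements for $\PP_\beta$ as $E_0,E_1,\dots$. Starting from $q_0=q$ and $\dot p_0=\dot p$, we construct $(N,\PP_{\alpha_i},A)$-generic conditions $q_i$ and $\PP_{\alpha_i}$-names $\dot p_i$ such that $q_{i+1}\re\alpha_i=q_i$ and
\begin{align*}
q_i&\Vdash\dot p_i\in\PP_\beta\cap N\text{ and }\dot p_i\re\alpha_i\in\dot G_{\alpha_i},\\
q_{i+1}&\Vdash\dot p_{i+1}\leq\dot p_i\text{ and }\dot p_{i+1}\in E_i.
\end{align*}

Given $q_i$ and $\dot p_i$, work in $V[G_{\alpha_i}]$ with $q_i\in G_{\alpha_i}$, and let $E_i$ be given by $D$, $\dot x$, and $\eps$. For each $k$, the restrictions to $\alpha_i$ of the conditions $r\leq p_i$ in $D$ that decide $\dot x_k$ are dense below $p_i\re\alpha_i$. So there is such a condition $r_k$ with $r_k\re\alpha_i\in G_{\alpha_i}$. Let $x_k$ be the value it decides. By elementarity we may choose the sequence $(r_k)$ in $N[G_{\alpha_i}]$. Then $(x_k)$ is a test in that model, so $d_A(x_k)<\eps$ for some $k$. Since $r_k\in N[G_{\alpha_i}]\cap V=N$, we have $r_k\in E_i$. Back in $V$, let $\dot p_{i+1}$ be a $\PP_{\alpha_i}$-name for this $r_k$. The induction hypothesis, applied to $q_i$ and $\dot p_{i+1}\re\alpha_{i+1}$, provides $q_{i+1}$.

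Let $q'$ be the union of the $q_i$, with trivial entries in any remaining coordinates. It suffices to show that $q'$ forces every $\dot p_i$ into $\dot G_\beta$, since then it forces that $\dot G_\beta$ meets every requirement. Let $r\leq q'$ decide that $\dot p_i=u$, where $u\in\PP_\beta\cap N$. For each $j\geq i$, the condition $r$ forces $\dot p_j\leq u$, and hence forces $u\re\alpha_j\in\dot G_{\alpha_j}$. Because Laver forcing is separative, this gives $r\re\alpha_j\leq u\re\alpha_j$. The support of $u$ is a countable set in $N$, so it is contained in $N\cap\beta\subseteq\bigcup_j\alpha_j$. Therefore $r\leq u$. Such conditions $r$ are dense below $q'$, so we are done.
\end{proof}

\begin{thm}\label{thm:preserve}
Let $\mathcal A\subseteq\mathcal P(\omega)$ be nonmeager in $V$. Then $\PP_\lambda$ forces that for every countable set of null sequences, some member of $\mathcal A$ fits them all.
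\end{thm}

\begin{proof}
Let $p\in\PP_\lambda$, and let $\dot Y$ name a countable set of null sequences. Take a model $N$ containing $p$, $\dot Y$, and the iteration. By Lemma~\ref{la:good}(2), some $A\in\mathcal A$ is good for $N$. Lemma~\ref{la:iteration}, with $\alpha=0$ and $\beta=\lambda$, gives an $(N,\PP_\lambda,A)$-generic condition forcing $p\in\dot G_\lambda$. This condition forces $\dot Y\subseteq N[\dot G_\lambda]$, and therefore forces that $A$ fits every member of $\dot Y$. As $p$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:preserve} with $\lambda=\omega_2$ and $\mathcal A=\mathcal P(\omega)\cap V$. By CH in $V$, this family has size $\aleph_1$ in the Laver model. Lemma~\ref{la:reduction} now gives $\szo\leq\aleph_1$ and $\salmost\leq\aleph_1$, and Lemma~\ref{la:lower} gives the reverse inequalities and the value of $\sz$.
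\end{proof}

The proof shows that the oscillation can be made as wide as possible. After any countable support iteration of Laver forcing, each conditionally convergent series has a subseries, indexed by a set from the ground model, whose partial sums are unbounded both above and below.

\begin{thebibliography}{99}

\bibitem{Abraham}
U.~Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BD}
J.~E.~Baumgartner and P.~Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{rearrangement}
A.~Blass, J.~Brendle, W.~Brian, J.~D.~Hamkins, M.~Hardy, and P.~B.~Larson, \emph{The rearrangement number}, Trans. Amer. Math. Soc. \textbf{373} (2020), 41--69.

\bibitem{BBH}
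J.~Brendle, W.~Brian, and J.~D.~Hamkins, \emph{The subseries number}, Fund. Math. \textbf{247} (2019), 49--85; arXiv:1801.06206.

\bibitem{Dow}
A.~Dow, \emph{Two classes of Fr\'echet--Urysohn spaces}, Proc. Amer. Math. Soc. \textbf{108} (1990), 241--247.

\bibitem{Eisworth}
T.~Eisworth, \emph{Contributions to the theory of proper forcing}, Ph.D. thesis, University of Michigan, 1994.

\bibitem{Goldstern}
M.~Goldstern, \emph{Tools for your forcing construction}, in: Set Theory of the Reals, Israel Math. Conf. Proc. \textbf{6} (1993), 305--360.

\bibitem{Rodrigues}
V.~de~Oliveira Rodrigues, \emph{Determining the rearrangement number}, arXiv:2607.18726 (2026).

\bibitem{Shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{Vlugt}
T.~van der Vlugt, \emph{Subseries numbers for convergent subseries}, arXiv:2501.15176 (2025).

\end{thebibliography}

\end{document}
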